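\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem,geometry,array,tikz}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{thm}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\kk}{\mathbf{k}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\surf}{\mathbf{S}}
\newcommand{\Tri}{\triangle}
\newcommand{\surfo}{\mathbf{S}_\Tri}
\newcommand{\T}{\mathbf{T}}
\newcommand{\U}{\mathbf{U}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\tree}{\mathcal{T}}
\newcommand{\tL}{\widetilde{\Lambda}}
\newcommand{\tX}{\widetilde{X}}
\newcommand{\tM}{\widetilde{M}}
\newcommand{\Hc}{\mathcal{H}om}
\DeclareMathOperator{\Hom}{Hom}
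\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Int}{Int}
\DeclareMathOperator{\Cone}{Cone}
\DeclareMathOperator{\per}{per}
\DeclareMathOperator{\CA}{CA}
\newcommand{\OAp}{\operatorname{OA}^\circ}
\newcommand{\EGp}{\operatorname{EG}^\circ}

\begin{document}

\title[Intersection numbers via the universal cover]
{Decorated marked surfaces: intersection formulas via the universal cover}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the two formulas of Qiu and Zhou that identify
dimensions of Homs over the Ginzburg algebra of a decorated marked surface with
intersection numbers of arcs. Lifted to the universal cover, the string objects
become interval modules of type $A$. One formula then follows from a short exact
sequence of Hom complexes, and the other from sorting a filtration by degree.
\end{abstract}

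\maketitle

\section{Introduction}

\subsection{Arcs and 3-Calabi-Yau categories}
A triangulation of an unpunctured marked surface $\surf$ determines a quiver with
potential \cite{FST,LF}, and hence a Ginzburg dg algebra $\Gamma$ \cite{G}. The
finite dimensional derived category $\D_{fd}(\Gamma)$ is 3-Calabi-Yau \cite{Ke2}.
For a polygon it goes back to Khovanov-Seidel \cite{KS} and Seidel-Thomas
\cite{ST}. For a general surface, Bridgeland-Smith \cite{BS} related its stability
conditions to quadratic differentials, and Smith \cite{Sm} placed it inside a
Fukaya category.

Qiu \cite{Q1,Q2} modelled these categories on the decorated surface $\surfo$, which
has one extra interior point for each triangle. Table~\ref{table} shows the two
correspondences involved.

\begin{table}[ht]
\caption{Arcs on $\surfo$ and objects}\label{table}
\setlength{\extrarowheight}{3pt}
\begin{tabular}{|l|c|l|}\hline
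Arcs & Map & Objects\\ \hline
closed arcs, $\CA(\surfo)$ & $\tX$ &
 reachable spherical objects of $\D_{fd}(\Gamma)$, up to shift\\ \hline
open arcs, $\OAp(\surfo)$ & $\tM$ &
 reachable rigid indecomposables of $\per\Gamma$\\ \hline
\end{tabular}
\end{table}

\subsection{Intersection formulas}
Write $\Hom^\ZZ(X,Y)=\bigoplus_n\Hom(X,Y[n])$. Its dimension has been identified
with an intersection number in the following settings.
\begin{enumerate}[label=\arabic*$^\circ$.]
\item Khovanov-Seidel \cite{KS} treated closed arcs in type $A$, and
Gadbled-Thiel-Wagner \cite{GTW} in affine type $A$.
\item Qiu-Zhou \cite{QZ} proved the theorem below, conjectured in \cite{Q1}.
\item Ikeda-Qiu-Zhou \cite{IQZ} obtained a doubly graded formula for closed arcs.
\item Christ \cite{Ch} computed Homs between the objects of pure matching curves
over relative Ginzburg algebras, using perverse schobers.
\end{enumerate}
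Our purpose is a simpler proof of $2^\circ$ (Theorems~\ref{thm:1} and~\ref{thm:2}).

\begin{thm}[{\cite[Theorems~4.5 and~4.9]{QZ}}]
Let $\Gamma$ be the Ginzburg algebra of any triangulation of $\surfo$. For all
$\sigma,\tau,\eta\in\CA(\surfo)$ and $\gamma\in\OAp(\surfo)$,
\begin{gather*}
\dim\Hom^\ZZ(\tX(\sigma),\tX(\tau))=2\Int(\sigma,\tau),\\
\dim\Hom^\ZZ(\tM(\gamma),\tX(\eta))=\Int(\gamma,\eta).
\end{gather*}
\end{thm}

The proof in \cite{QZ} relies on the comparison of braid twists with spherical
twists in \cite{Q1}. It constructs morphisms between strings case by case, cuts
arcs into shorter ones by induction, and works first under an assumption on the
triangulation which two surfaces fail. The proof in \cite{IQZ} follows a similar
plan. None of these ingredients is needed here. There are three steps.
\begin{itemize}
\item Remove the commutativity relations from the Ext-algebra of the simples and
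pass to the universal cover. Every finite piece of the result is derived
equivalent to a quiver of type $A$, and strings become interval modules.
\item Restore the relations by taking the cokernel of one endomorphism $z$ of
degree $3$. A crossing contributes to both the kernel and the cokernel of $z$ on
cohomology, and a common endpoint only to the cokernel. This is the first formula.
\item Filter $\tX(\eta)$ by the simples of a triangulation containing $\gamma$, with
one factor for each crossing. The factors can be sorted by degree, so nothing
cancels. This is the second formula.
\end{itemize}
From outside we use the definitions of $\tX$ and $\tM$, the Keller-Yang equivalence,
the tilting theorem, representations of type $A$, and basic facts on geodesics.

Several of the ideas have precedents. Presenting a Brauer graph algebra as a
quotient of a ribbon graph order is due to Kauer-Roggenkamp \cite{KR}; see Gnedin
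\cite{Gn}. The cone of $z$ is analogous to the passage from Bar-Natan homology to
Khovanov homology in \cite{KWZ}. Universal covers are used for gentle algebras in
\cite{HKK,OPS}, and Proposition~\ref{prop:A} is a special case of the known
descriptions of their morphisms and cones \cite{ALP,CPS,OPS}. We prove it directly,
with the chords and non-crossing trees of Araya \cite{Ar} (see also \cite{AH}).
Finally, \S\ref{sec:flip} compares flips with tilts in the manner of
\cite[Proposition~4.2]{QZ}.

\subsection{Contents}
Section~\ref{sec:2} fixes the definitions. Section~\ref{sec:3} lifts the strings and
computes the action of $z$. Section~\ref{sec:4} proves the two formulas.
Appendix~\ref{app} contains the reduction to type $A$, and uses nothing from
\S\ref{sec:z} or Section~\ref{sec:4}.

\section{Preliminaries}\label{sec:2}

We work over an algebraically closed field $\kk$. Unless a degree is specified, a
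morphism is a homogeneous element of $\Hom^\ZZ$.

\subsection{Decorated marked surfaces}
We follow \cite{Q1,QZ}. The surface $\surf$ is compact, connected and oriented, with
non-empty boundary. Its marked points lie on the boundary, at least one on each
component. The set $\Tri$ of \emph{decorations} lies in the interior and has as many
points as a triangulation of $\surf$ has triangles. Arcs are simple, avoid $\Tri$
except at their ends, and are taken up to isotopy. An \emph{open arc} joins marked
points. A \emph{closed arc} joins two distinct decorations, and $\CA(\surfo)$ is the
set of closed arcs. The number $\Int(\gamma,\eta)$ is the minimal number of
crossings of an open arc $\gamma$ with a closed arc $\eta$. For closed arcs,
\[
\Int(\sigma,\tau)=\Int_{\surf-\Tri}(\sigma,\tau)+\tfrac12\Int_\Tri(\sigma,\tau),
\]
where $\Int_{\surf-\Tri}$ is the minimal number of interior crossings and
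$\Int_\Tri$ is the number of common endpoints. In particular
$\Int(\sigma,\sigma)=1$.

A \emph{triangulation} $\U=\{\gamma_i\}$ is a set of open arcs that cuts $\surf$ into
triangles, each containing one decoration. Its \emph{dual} $\U^*=\{s_i\}$ consists
of the closed arcs with $\Int(\gamma_i,s_j)=\delta_{ij}$. The quiver $Q_\U$ has an
arrow $i\to j$ each time $\gamma_j$ follows $\gamma_i$ clockwise in a triangle. It
has no loops or 2-cycles. The potential is the sum of the 3-cycles coming from
triangles, and $\Gamma_\U$ is the complete Ginzburg dg algebra.

The \emph{forward flip} $\U^\sharp$ of $\U$ at $\gamma_k$ moves both ends of
$\gamma_k$ anticlockwise to the next vertices of the surrounding quadrilateral. An
end is dragged along a side $\gamma_j$ with an arrow $j\to k$, and this transfers
that side to the triangle of the other endpoint of $s_k$. So the dual arcs change
as follows.
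\begin{equation}\label{eq:slide}
\parbox{0.85\textwidth}{Each end of $s_j$ that gives an arrow $j\to k$ slides along
$s_k$ to the other endpoint of $s_k$. All other ends stay in place.}
\end{equation}
Fix a triangulation $\T$ and put $\Gamma=\Gamma_\T$. Let $\EGp(\surfo)$ be the set of
triangulations reached from $\T$ by forward flips and their inverses, and let
$\OAp(\surfo)$ be the set of their arcs.

\subsection{Silting sets and simples}
The map $\tM\colon\OAp(\surfo)\to\per\Gamma$ of \cite[Theorem~3.6]{Q2} sends the arcs
of $\T$ to the indecomposable summands of $\Gamma$, and turns a forward flip at
$\gamma_k$ into the silting mutation
\[
\tM(\gamma_k)\longrightarrow\bigoplus_{j\to k}\tM(\gamma_j)
\longrightarrow\tM(\gamma_k^\sharp)\longrightarrow\tM(\gamma_k)[1].
\]
Recall that a spherical object $S$ defines an autoequivalence \cite{ST}
\[
\phi_S^{-1}(X)=\Cone\big(X\to\Hom^\ZZ(X,S)^*\otimes S\big)[-1],
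\]
which does not change when $S$ is shifted.

\begin{proposition}[Keller-Yang]\label{prop:KY}
For $\U=\{\gamma_i\}$ in $\EGp(\surfo)$ there are spherical objects $S_i^\U$ of
$\D_{fd}(\Gamma)$, equal to the simple modules when $\U=\T$, such that the following
hold.
\begin{enumerate}
\item $\Hom(\tM(\gamma_i),S_j^\U[n])$ is $\kk$ if $i=j$ and $n=0$, and is zero
otherwise.
\item $\Hom(S_i^\U,S_j^\U[n])$ is zero for $n<0$, and has dimension $\delta_{ij}$ for
$n=0$.
\item The forward flip at $\gamma_k$ replaces $S_k^\U$ by $S_k^\U[1]$. It replaces
$S_j^\U$ by $\phi^{-1}_{S_k^\U}(S_j^\U)$ if $Q_\U$ has an arrow $j\to k$, and leaves
the remaining objects unchanged.
\end{enumerate}
\end{proposition}

The $S_i^\U$ are the images of the simple modules under the equivalence
$\D(\Gamma_\U)\simeq\D(\Gamma)$ given by \cite[Theorem~3.2]{KY} and
\cite[Theorem~30]{LF}. See \cite[Lemmas~2.15 and~3.12]{KY}, or
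\cite[\S\S2.3 and~3.3]{BQZ} for our conventions. In (3) these references give the
universal extension of $S_j^\U$ by $S_k^\U$. It is the stated twist because,
$Q_\U$ having no 2-cycles, $\Hom^\ZZ(S_j^\U,S_k^\U)$ lies in degree one.

\subsection{The string model}\label{sec:string}
An \emph{angle} at a decoration $Z$ is a positive clockwise rotation about $Z$ from
an arc of $\T^*$ to an arc of $\T^*$, possibly through several turns. Its degree is
the number of corners of the triangle of $Z$ that it sweeps. Thus a full turn
$c_Z$ has degree $3$.

Let $\Lambda$ be the graded category whose objects are the arcs of $\T^*$, and whose
morphisms have the identities and the angles as a basis. Angles at the same
decoration compose by concatenation, and angles at different decorations compose
to zero. Let $\EE$ be the quotient of $\Lambda$ by the relations
\begin{equation}\label{eq:rel}
c_Z=c_{Z'}\quad\text{on each arc of $\T^*$ with endpoints $Z,Z'$}.
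\end{equation}
These relations kill the angles of degree at least $4$. A basis of $\EE$ is given
by the identities, the angles of degrees $1$ and $2$, and one full turn on each
arc. This is the Ext-algebra of the simple $\Gamma$-modules. It has no higher
products, since the potential is cubic \cite[A.15]{Ke2}. We identify
$\D_{fd}(\Gamma)$ with $\per\EE$, as in the definition of $\tX$ in
\cite[Appendix~A]{QZ}, so that the simples are the objects of $\EE$.

That definition is as follows. Put a closed arc $\eta$ in minimal position with
$\T$, and let it cross $\gamma_{i_1},\dots,\gamma_{i_m}$ in this order. Its segment
between two consecutive crossings turns about a decoration, and so gives an angle
$\theta_r$ from $s_{i_r}$ to $s_{i_{r+1}}$ or in the opposite direction. Consecutive
angles lie at different decorations. Hence
\begin{equation}\label{eq:string}
\Big(\bigoplus_{r=1}^m s_{i_r}[\rho_r],\ \ \delta=\sum_{r=1}^{m-1}\theta_r\Big)
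\end{equation}
is a twisted complex, where the $\rho_r$ are chosen to give $\delta$ degree one. It
is well defined up to shift. We call it $L_\eta$ over $\Lambda$ and $X_\eta$ over
$\EE$. By definition, $\tX(\eta)$ is the shift orbit of $X_\eta$.

\subsection{Topological preparation}\label{sec:cover}
Give $\surf-\Tri$ a hyperbolic metric with geodesic boundary and a cusp at each
decoration. Its universal cover is a convex subset of the hyperbolic disc, with
deck group $G$. From now on a \emph{cusp} is a point of the circle at infinity lying
over a decoration, and a \emph{chord} $pq$ is the geodesic joining two distinct
cusps. Two chords \emph{meet} if they cross or have a common endpoint.

For a cusp $p$, write $u<_pv$ if $p,u,v$ are in clockwise order on the circle. This
is a total order on the other cusps, and it says that $pv$ is reached from $pu$ by
a clockwise rotation at $p$. The stabiliser of $p$ is generated by the clockwise
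full turn $g_p$. This element preserves $<_p$, and $u<_pg_pu$ for every $u\ne p$.

Geodesic representatives of arcs are simple and in minimal position
\cite[\S1.2]{FM}. This has three consequences.
\begin{enumerate}[label=(C\arabic*)]
\item The lifts of a closed arc are pairwise non-crossing chords, and $G$ permutes
them simply transitively. The two endpoints of a lift lie in different $G$-orbits.
\item $\Int_{\surf-\Tri}(\sigma,\tau)$ is the number of lifts of $\sigma$ that cross a
given lift of $\tau$.
\item The lifts of a triangulation $\U$ cut the cover into regions with one cusp
each. So the lifts of $\U^*$ are the edges of a non-crossing tree $\tree_\U$ whose
vertices are all the cusps. A chord $pq$ crosses exactly the lifts of $\U$ dual to
the edges of the path from $p$ to $q$, once each. If $pq$ lifts $\eta$, then
$\Int(\gamma_i,\eta)$ is the number of edges of this path over $s_i$.
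\end{enumerate}

\begin{lemma}\label{lem:top}
Let $pq$ be a chord, and let $\alpha$ be a lift of a closed arc that does not end at
$p$. Then $\alpha$ meets at most one of $pq$ and $g_p(pq)$.
\end{lemma}

\begin{proof}
Write $g$ for $g_p$ and $<$ for $<_p$, and let $\alpha=uv$ with $u<v$. If $\alpha$
meets both chords, then $u\le q<gq\le v$, and so $u<gu\le v<gv$. Either $\alpha$
crosses $g\alpha$, or $gu=v$. Both contradict (C1).
\end{proof}

\section{Intersections and Homs on the universal cover}\label{sec:3}

\subsection{Lifting the strings}
Let $\tL$ be the graded category defined like $\Lambda$, with the edges of
$\tree_\T$ as objects and the angles at cusps as morphisms. Thus there is one angle
from the edge $pu$ to the edge $pv$ when $u<_pv$, and these are all the angles. The
group $G$ acts on $\tL$, and $\Lambda$ is the quotient.

For a chord $\alpha=pq$, let $e_1,\dots,e_m$ be the edges of the path from $p$ to $q$
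in $\tree_\T$. Formula \eqref{eq:string}, applied to these edges and the angles
between consecutive ones, gives an object $Y_\alpha$ of $\per\tL$. It is defined up
to shift, and $gY_\alpha=Y_{g\alpha}$. If $\alpha$ lifts a closed arc $\eta$, then by
(C3) the exact functors
\[
\per\tL\longrightarrow\per\Lambda\longrightarrow\per\EE=\D_{fd}(\Gamma)
\]
send $Y_\alpha$ to $L_\eta$ and then to $X_\eta$. Call their composite $F$. We also
set $Y_{qq}=0$.

\begin{proposition}\label{prop:A}
The following hold in $\per\tL$.
\begin{enumerate}
\item $\Hom^\ZZ(Y_\alpha,Y_\beta)$ is one-dimensional if $\alpha$ crosses $\beta$, or if
$\alpha=pu$ and $\beta=pv$ with $u\le_pv$. Otherwise it is zero.
\item If $u<_pv<_pw$, then the composite of non-zero morphisms
$Y_{pu}\to Y_{pv}\to Y_{pw}$ is non-zero.
\item If $q'\le_pq<_pp'$, then after suitable shifts there is a triangle
\[
Y_{pq}\longrightarrow Y_{pp'}\oplus Y_{qq'}\longrightarrow Y_{p'q'}
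\longrightarrow Y_{pq}[1].
\]
Its first map has a non-zero component in each non-zero summand.
\end{enumerate}
\end{proposition}

These are elementary statements about interval modules; see Appendix~\ref{app}.

\subsection{The endomorphism $z$}\label{sec:z}
Fix closed arcs $\sigma,\tau$ and a lift $pq$ of $\tau$. An angle ending at a given
arc lifts uniquely to an angle ending at a given lift of that arc. Therefore
\begin{equation}\label{eq:H}
H:=\Hom^\ZZ_{\per\Lambda}(L_\sigma,L_\tau)
=\bigoplus_{\alpha\text{ a lift of }\sigma}\Hom^\ZZ(Y_\alpha,Y_{pq}).
\end{equation}
By Proposition~\ref{prop:A}(1), $H$ has a basis $\{f_\alpha\}$ indexed by the lifts
$\alpha$ of $\sigma$ of the following kinds: those that cross $pq$, those of the form
$pu$ with $u\le_pq$, and those of the form $qu$ with $u\le_qp$.

Let $p=p_0,\dots,p_m=q$ be the path in $\tree_\T$, with edges $e_r=p_{r-1}p_r$, and let
$Z_r$ be the decoration under $p_r$. For $0\le r\le m$ define a diagonal
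endomorphism $z_r$ of $L_\tau$, of degree $3$. It is $-c_{Z_r}$ on the $r$th summand,
$c_{Z_r}$ on the $(r+1)$st, and zero on the others. A full turn at $Z_r$ commutes
with the angle $\theta_r$, and has zero product with $\theta_{r\pm1}$. So
$z_r\delta+\delta z_r=0$, that is, $z_r$ is closed. Put
\[
z=z_0+\dots+z_m.
\]

\begin{lemma}\label{lem:ses}
The functor $\per\Lambda\to\per\EE$ induces the first map in an exact sequence of
vector spaces
\[
0\longrightarrow H/zH\longrightarrow\Hom^\ZZ(X_\sigma,X_\tau)
\longrightarrow\ker(z\colon H\to H)\longrightarrow0.
\]
\end{lemma}

\begin{proof}
On the $r$th summand, $z$ is the relation $c_{Z_{r-1}}-c_{Z_r}$ of \eqref{eq:rel}.
Composition with it takes the identity to this relation. It takes each angle, up
to sign, to the same angle followed by a full turn. So it is injective, and its
image consists of the morphisms into that summand which vanish in $\EE$. This gives
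an exact sequence of complexes
\[
0\to\Hc_\Lambda(L_\sigma,L_\tau)[-3]\xrightarrow{\ z\ }\Hc_\Lambda(L_\sigma,L_\tau)
\to\Hc_\EE(X_\sigma,X_\tau)\to0.
\]
Take cohomology.
\end{proof}

\begin{lemma}\label{lem:z}
Put $x=z_0$ and $y=z_m$. Then $z$ acts on $H$ as $x+y$. If $\alpha$ ends at $p$, then
$xf_\alpha$ is a non-zero multiple of $f_{g_p^{-1}\alpha}$. Otherwise $xf_\alpha=0$. The
same holds for $y$ and $q$.
\end{lemma}

\begin{proof}
The full turn at $Z_r$ lifts to the angle from an edge $e$ at $p_r$ to $g_{p_r}e$.
So $z_r$ comes from a morphism $Y_{pq}\to g_{p_r}Y_{pq}$. Suppose that $0<r<m$. Then
$g_{p_r}$ fixes neither $p$ nor $q$, so by (C1) the chords $pq$ and $g_{p_r}(pq)$ do
not meet. By Proposition~\ref{prop:A}(1), $z_r$ is null-homotopic.

Now let $g=g_p$. The paths from $p$ to $q$ and from $p$ to $gq$ start with the
distinct edges $e_1$ and $ge_1$, so they share only the vertex $p$. Hence the whole
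complex $\Hc(Y_{pq},gY_{pq})$ is spanned by $x$, and $x$ is a non-zero morphism. The
element $xf_\alpha$ is the translate by $g^{-1}$ of the composite
\[
Y_\alpha\xrightarrow{\ f_\alpha\ }Y_{pq}\xrightarrow{\ x\ }gY_{pq}.
\]
If $\alpha=pq$, this is non-zero because $f_\alpha$ is invertible. If $\alpha=pu$ with
$u<_pq$, it is non-zero by Proposition~\ref{prop:A}(2). If $\alpha$ does not end at
$p$, it is zero, because by Lemma~\ref{lem:top} the chord $\alpha$ does not meet
$g(pq)$. The argument for $y$ is the same.
\end{proof}

\section{Main results}\label{sec:4}

\subsection{The first formula}

\begin{theorem}\label{thm:1}
For any triangulation $\T$ and any $\sigma,\tau\in\CA(\surfo)$,
\[
\dim\Hom^\ZZ(X_\sigma,X_\tau)=2\Int(\sigma,\tau).
\]
\end{theorem}

\begin{proof}
Suppose that $\sigma\neq\tau$. Then $H=H_0\oplus H_p\oplus H_q$, where the summands are
spanned by the $f_\alpha$ with $\alpha$ crossing $pq$, ending at $p$, and ending at $q$
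respectively. By (C2), $H_0$ has dimension $\Int_{\surf-\Tri}(\sigma,\tau)$. By
Lemma~\ref{lem:z}, $z$ vanishes on it.

The space $H_p$ is zero unless $p$ lies over a common endpoint of $\sigma$ and $\tau$.
In that case the lifts of $\sigma$ ending at $p$ form one orbit of $g_p$. Let $\alpha$
be the last of them before $pq$ in clockwise order. Then $H_p$ has the basis
$f_{g_p^{-n}\alpha}$, $n\ge0$. By Lemma~\ref{lem:z}, $z$ raises $n$ by one, up to
non-zero scalars. So $z$ is injective on $H_p$, with cokernel spanned by $f_\alpha$.
The same applies to $H_q$. Lemma~\ref{lem:ses} now gives
\[
\dim\Hom^\ZZ(X_\sigma,X_\tau)=2\dim H_0+\Int_\Tri(\sigma,\tau)=2\Int(\sigma,\tau).
\]

If $\sigma=\tau$, then no lift crosses $pq$, and Lemma~\ref{lem:z} gives
$H=\kk[x,y]/(xy)$. Multiplication by $x+y$ is injective and has a two-dimensional
cokernel, as required.
\end{proof}

The proof also gives a basis when $H_0=0$.

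\begin{corollary}\label{cor:basis}
Let $\sigma\ne\tau$ be closed arcs with no interior crossing. For each common
endpoint, choose a cusp $p$ over it and a lift $\alpha$ of $\sigma$ ending at $p$. Let
$\beta$ be the first lift of $\tau$ clockwise after $\alpha$ at $p$, and choose a
non-zero morphism $Y_\alpha\to Y_\beta$. The images of these morphisms under $F$ form a
basis of $\Hom^\ZZ(X_\sigma,X_\tau)$.\qed
\end{corollary}

\subsection{Dual arcs and simples}\label{sec:flip}

\begin{proposition}\label{prop:simples}
Let $\U\in\EGp(\surfo)$ and $\U^*=\{s_j\}$. Then $S_j^\U$ is a shift of $X_{s_j}$ for
every $j$.
\end{proposition}

\begin{proof}
This holds for $\U=\T$ by definition. Let $\U^\sharp$ be the forward flip of any $\U$
at $\gamma_k$, with dual arcs $s_j^\sharp$. By \eqref{eq:slide}, $s_j^\sharp=s_j$ unless
$Q_\U$ has an arrow $j\to k$. We claim that if there is such an arrow, then up to
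shift
\begin{equation}\label{eq:twist}
X_{s_j^\sharp}\cong\phi^{-1}_{X_{s_k}}(X_{s_j}).
\end{equation}
Granting this, the $X_{s_j}$ change by the rule in Proposition~\ref{prop:KY}(3). That
rule is invertible, so the proposition holds for $\U$ if and only if it holds for
$\U^\sharp$. It therefore holds throughout $\EGp(\surfo)$.

Since $Q_\U$ has no 2-cycles, every common endpoint of $s_j$ and $s_k$ gives an arrow
$j\to k$. Lift $s_j$ to $pq$, with $p$ over a common endpoint. Let $pp'$ be the first
lift of $s_k$ clockwise after $pq$ at $p$. If $q$ also lies over a common endpoint,
define $qq'$ in the same way at $q$. If not, put $q'=q$. Then $q'\le_pq<_pp'$, and by
\eqref{eq:slide} the chord $p'q'$ lifts $s_j^\sharp$ (Figure~\ref{fig}).

Apply $F$ to the triangle in Proposition~\ref{prop:A}(3). By
Corollary~\ref{cor:basis}, the components of its first map become a basis of
$\Hom^\ZZ(X_{s_j},X_{s_k})$. So this map becomes the one that defines
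$\phi^{-1}_{X_{s_k}}(X_{s_j})$. Its cone is $F(Y_{p'q'})=X_{s_j^\sharp}$, which proves
\eqref{eq:twist}.
\end{proof}

\begin{figure}[ht]\centering
\begin{tikzpicture}[scale=1.6]
\draw[gray] (0,0) circle (1);
\draw[thick] (0,1)--(0,-1);
\draw[thick,blue] (0,1)--(-1,0) (0,-1)--(1,0);
\draw[thick,red,dashed] (-1,0)--(1,0);
\foreach \a in {0,90,180,270} \fill (\a:1) circle (0.03);
\node[above] at (0,1) {$p$};  \node[below] at (0,-1) {$q$};
\node[left] at (-1,0) {$p'$}; \node[right] at (1,0) {$q'$};
\node[right] at (0,0.6) {$s_j$};
\node[blue] at (-0.33,0.42) {$s_k$};
\node[blue] at (0.33,-0.42) {$s_k$};
\node[red,below] at (-0.45,0) {$s_j^\sharp$};
\end{tikzpicture}
\caption{Sliding both ends of $s_j$, seen in the universal cover}\label{fig}
\end{figure}

\subsection{The second formula}
Fix $\U\in\EGp(\surfo)$ and write $S_j=S_j^\U$. For an edge $e$ of $\tree_\U$ over
$s_j$, Proposition~\ref{prop:simples} gives a shift $W_e$ of $Y_e$ with
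$F(W_e)\cong S_j$. This shift is unique, so $gW_e\cong W_{ge}$.

\begin{lemma}\label{lem:pos}
If $e'\neq e$ are edges of $\tree_\U$, then $\Hom(W_{e'},W_e[n])=0$ for all $n\le0$.
\end{lemma}

\begin{proof}
Let $e'$ and $e$ lie over $s_i$ and $s_j$, and consider
$H=\bigoplus_{g\in G}\Hom^\ZZ(W_{ge'},W_e)$ as in \eqref{eq:H}. By
Lemma~\ref{lem:ses}, $H/zH$ embeds in $\Hom^\ZZ(S_i,S_j)$, preserving degrees. Since
$H$ is bounded below and $z$ has degree $3$, the lowest non-zero component of $H$
embeds too. By Proposition~\ref{prop:KY}(2), $H$ vanishes in negative degrees, and
$\dim H^0\le\delta_{ij}$. When $i=j$, the identity of $W_e$ already spans $H^0$.
\end{proof}

\begin{theorem}\label{thm:2}
For any triangulation $\T$, any $\gamma\in\OAp(\surfo)$ and any $\eta\in\CA(\surfo)$,
\[
\dim\Hom^\ZZ(\tM(\gamma),X_\eta)=\Int(\gamma,\eta).
\]
\end{theorem}

\begin{proof}
Choose $\U$ containing $\gamma$, say $\gamma=\gamma_i$, and put $M=\tM(\gamma)$. Lift
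$\eta$ to $pq$. Write $\mathcal{A}*\mathcal{B}$ for the class of objects $C$ that fit
into a triangle $A\to C\to B\to A[1]$ with $A\in\mathcal{A}$ and $B\in\mathcal{B}$.
This operation is associative \cite[1.3.10]{BBD}.

Take $q'=q$ in Proposition~\ref{prop:A}(3) and rotate the triangle. For any three
distinct cusps $u,v,w$, we see that $Y_{uw}$ is an extension of shifts of $Y_{uv}$
and $Y_{vw}$, in some order. Induction along the path from $p$ to $q$ in $\tree_\U$
gives
\begin{equation}\label{eq:filt}
Y_{pq}\in W_{e_1}[n_1]*\dots*W_{e_m}[n_m],
\end{equation}
where $e_1,\dots,e_m$ are the edges of this path, each taken once, in some order.
If $n_r<n_{r+1}$, then $\Hom(W_{e_{r+1}}[n_{r+1}],W_{e_r}[n_r+1])=0$ by
Lemma~\ref{lem:pos}. Every extension of these two factors then splits, and they can
be exchanged. So we may assume that $n_1\ge\dots\ge n_m$.

Applying $F$ to \eqref{eq:filt} gives triangles
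\[
C_{r-1}\to C_r\to S_{j_r}[n_r]\to C_{r-1}[1],\qquad C_0=0,\quad C_m=X_\eta,
\]
where $e_r$ lies over $s_{j_r}$. By Proposition~\ref{prop:KY}(1),
$\Hom^\ZZ(M,S_{j_r}[n_r])$ has dimension $\delta_{i,j_r}$ and lies in degree $-n_r$.
By induction, $\Hom^\ZZ(M,C_{r-1})$ lies in degrees at most $-n_r$. The connecting
map raises degree by one, so it vanishes, and the dimensions add. Thus
$\dim\Hom^\ZZ(M,X_\eta)$ is the number of edges $e_r$ over $s_i$. By (C3) this is
$\Int(\gamma,\eta)$.
\end{proof}

\appendix
\section{The string model in type $A$}\label{app}

We prove Proposition~\ref{prop:A}. Choose a finite subtree $\tree$ of $\tree_\T$
containing all the cusps in the statement. Number its vertices $0,1,\dots,n$
clockwise round the circle, starting at any vertex; for part (3), start at $p$. Let
$\mathcal{C}$ be the thick subcategory of $\per\tL$ generated by the edges of $\tree$.
It contains $Y_{ab}$ for all vertices $a,b$.

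\subsection{Interval modules}
Let $A$ be the path algebra of the linearly oriented quiver of type $A_n$. Write its
indecomposable projectives as $P_1\subset\dots\subset P_n$, and put $P_0=0$. For
$a\le b$ put $I_{ab}=I_{ba}=P_b/P_a$. Every indecomposable object of $\D^b(A)$ is a
shift of some $I_{ab}$ with $a<b$ \cite{Ha}.

\begin{lemma}\label{lem:I}
Proposition~\ref{prop:A} holds with $I$ in place of $Y$.
\end{lemma}

\begin{proof}
For $a<b$ and $c<d$, the resolution $0\to P_a\to P_b\to I_{ab}\to0$ gives
\[
\Hom(I_{ab},I_{cd})=\kk\ \text{ if }a\le c<b\le d,\qquad
\Ext^1(I_{ab},I_{cd})=\kk\ \text{ if }c<a\le d<b,
\]
and zero in all other cases. This is (1). Part (3) is the exact sequence
\[
0\to P_q\to P_{p'}\oplus P_q/P_{q'}\to P_{p'}/P_{q'}\to0.
\]
For (2), rotate the triangles given by the non-split sequences
$0\to I_{ab}\to I_{ac}\to I_{bc}\to0$, $a<b<c$. They show that the cone of a non-zero
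morphism $I_{pu}\to I_{pv}$ is a shift of $I_{uv}$. A morphism $I_{pv}\to I_{pw}$ whose
composite with it vanishes therefore factors through a shift of $I_{uv}$. It is then
zero by (1), since $uv$ and $pw$ do not meet.
\end{proof}

\subsection{Tilting}
We use the tilting theorem \cite{Ri,Ke1} in the following form. Let $T$ be an object
of an idempotent complete algebraic triangulated category. Suppose that $T$
generates it as a thick subcategory and that $\Hom(T,T[l])=0$ for $l\neq0$. Then the
category is equivalent to $\per\End(T)$, with $T$ corresponding to $\End(T)$.

\begin{lemma}\label{lem:tilt}
There is an exact equivalence $\mathcal{C}\simeq\D^b(A)$ that sends each $Y_{ab}$ to a
shift of $I_{ab}$.
\end{lemma}

\begin{proof}
Let $\Theta$ be the quiver whose vertices are the $n$ edges of $\tree$, with an arrow
from each edge to the next edge of $\tree$ clockwise at the same cusp, whenever there
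is one. It is connected and has $2n-(n+1)=n-1$ arrows, so it is a tree. Let $B$ be
its path algebra modulo the products of two arrows at different cusps.

By the definition of $\tL$, the algebra $\End^\ZZ(\bigoplus_e e)$ is $B$, with some
grading of the arrows. The edges of $\tree$ do not cross, so by parts (1) and (2) of
Lemma~\ref{lem:I} the same is true of $\End^\ZZ(\bigoplus_eI_e)$. Since $\Theta$ is a
tree, in both sums we can shift the summands so that all arrows have degree zero.
The edges generate $\mathcal{C}$ by definition. The $I_e$ generate $\D^b(A)$, because
any two of $I_{ab},I_{bc},I_{ac}$ generate the third and $\tree$ is connected. The
tilting theorem gives equivalences $\mathcal{C}\simeq\per B\simeq\D^b(A)$ that send
each edge $e$ to a shift of $I_e$.

Now let $e_1,\dots,e_m$ be the path from $a$ to $b$. Only consecutive edges of it
share a cusp. So the complex $\Hc(Y_{ab},Y_{ab})$ has a basis consisting of $m$
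identities in degree $0$ and the $m-1$ components of $\delta$ in degree $1$. Its
differential is $(\lambda_r)\mapsto(\pm(\lambda_r-\lambda_{r+1}))$. Hence
$\End(Y_{ab})=\kk$, and the image of $Y_{ab}$ is a shift of some $I_{cd}$.

To identify it, consider the homomorphism from $K_0(\D^b(A))$ to the
$\mathbb{F}_2$-vector space with basis $\epsilon_0,\dots,\epsilon_n$ that sends
$[I_{cd}]$ to $\epsilon_c+\epsilon_d$. The class of $Y_{ab}$ is $\sum_r\pm[e_r]$, and this
goes to $\epsilon_a+\epsilon_b$. Therefore $\{c,d\}=\{a,b\}$.
\end{proof}

Lemmas~\ref{lem:I} and~\ref{lem:tilt} together prove Proposition~\ref{prop:A}.

\end{document}
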